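\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}

\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\ch}{ch}

\title{Short Proofs for Induced 2-degenerate Subgraphs of Triangle-free Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  A graph is \textit{2-degenerate} if it can be emptied by repeatedly removing a vertex of degree at most two. Let $\alpha_2(G)$ be the largest order of an induced subgraph of $G$ with this property. Dvo\v{r}\'ak and Kelly showed that $\alpha_2(G)\geq\frac{6n-m-1}{5}\geq\frac45n$ for every connected triangle-free planar graph $G$ with $n$ vertices and $m$ edges, and that the term $-1$ is needed only for certain graphs built from cubes and bridges. We give a short proof of this theorem, in which one counting inequality handles all the reducible configurations around a vertex of degree three. We also shorten the proof of their second bound, $\alpha_2(G)\geq\frac78n-18n_3$, where $n_3$ counts the vertices of degree at most three, and we lower its constant from $18$ to $16$.
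\end{abstract}

\section{Introduction}

A graph is \textit{$k$-degenerate} if its vertices can be removed one at a time so that each has degree at most $k$ when it is removed. We write $\alpha_k(G)$ for the largest order of an induced $k$-degenerate subgraph of a graph $G$; all our graphs are finite and simple. Euler's formula makes every triangle-free planar graph 3-degenerate, and one may ask how many vertices must be given up to make it 2-degenerate. The cube loses one vertex out of eight, and Dvo\v{r}\'ak and Kelly proposed that this is the worst case.

\begin{conj}[\cite{DK18}]\label{conj}
  Triangle-free planar graphs $G$ satisfy $\alpha_2(G)\geq\frac78|V(G)|$.
\end{conj}

The purpose of this paper is to give a short proof of their main result.

\begin{thm}[\cite{DK18}]\label{four-fifths}
  Triangle-free planar graphs $G$ satisfy $\alpha_2(G)\geq\frac45|V(G)|$.
\end{thm}

They also showed that Conjecture~\ref{conj} nearly holds when few vertices have small degree. We reprove this as well, with $16$ in place of their constant $18$.

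\begin{thm}\label{few}
  Let $G$ be a triangle-free planar graph in which $n_3$ vertices have degree at most three. Then $\alpha_2(G)\geq\frac78|V(G)|-16n_3$.
\end{thm}

Both results have more precise forms in~\cite{DK18}, and these are what we prove.

\begin{define}
  A connected graph is \textit{difficult} if its blocks with more than two vertices are pairwise vertex-disjoint cubes.
\end{define}

\begin{thm}[\cite{DK18}]\label{main}
  Let $G$ be a triangle-free planar graph, and let $n$, $m$ and $\lambda$ be its numbers of vertices, edges and difficult components. Then
  \begin{equation*}
    \alpha_2(G)\geq\frac{6n-m-\lambda}{5}.
  \end{equation*}
\end{thm}

Each component has fewer than twice as many edges as vertices, so $m+\lambda\leq 2n$ and Theorem~\ref{four-fifths} follows. Section~\ref{main-section} contains the entire proof of Theorem~\ref{main}.

\begin{define}
  A \textit{cover} of a plane graph $G$ is a set of faces whose boundaries together contain all vertices of degree at most three. The smallest size of a cover is denoted by $f_3(G)$.
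\end{define}

\begin{thm}\label{faces}
  Let $G$ be a triangle-free plane graph that is not 2-degenerate. Then
  \begin{equation*}
    \alpha_2(G)\geq\frac78|V(G)|-16\left(f_3(G)-2\right).
  \end{equation*}
\end{thm}

Since $f_3(G)\leq n_3$, this gives Theorem~\ref{few}. We prove it in Section~\ref{faces-section}.

We now compare our arguments with those of~\cite{DK18}, the only earlier proofs known to us. For Theorem~\ref{main} we keep their induction hypothesis and their idea of first excluding cubes with few edges leaving, and our reducible configurations are variants of theirs. The obstacle is that removing a configuration may create difficult components. Dvo\v{r}\'ak and Kelly deal with these by a separate case analysis for each configuration. For this they need a vertex of degree three that lies on no separating cycle of length four or five, and they find one by discharging inside an innermost such cycle. We instead add the difficult components to the configuration and apply Euler's edge bound to the enlarged set (Lemma~\ref{key}). The count shows that these components do no harm, however they are attached. Those case analyses and the separating cycles are then unnecessary, as are the edge contraction used in~\cite{DK18} and the treatment of cubes with five edges leaving.

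For Theorem~\ref{faces}, we take from~\cite{DK18} the charges, the idea of peeling off cycles around a face of the cover, and the gain from merging two such faces or from splitting the graph. Their proof describes ten consecutive cycles around each face. We strengthen the induction hypothesis by a term that rewards long faces, after which it is enough to remove one or two cycles. A reward for a long boundary was used earlier, for a related problem, by Gu, Kierstead, Oum, Qi, and Zhu~\cite{GKOQZ22}.

Several related problems have been studied. Alon, Kahn, and Seymour~\cite{AKS87} bounded $\alpha_k(G)$ in terms of the degrees of an arbitrary graph $G$, and Clow, Kim, and Stacho~\cite{CKS25} gave bounds in terms of its degeneracy or genus. Now let $G$ be planar with $n$ vertices. Borodin's theorem on acyclic colorings~\cite{B79} gives $\alpha_1(G)\geq\frac25n$, while recent preprints of Jung~\cite{J26} and Makarov~\cite{M26} present counterexamples to the Albertson--Berman conjecture that $\alpha_1(G)\geq\frac12n$. In the triangle-free case, Le~\cite{L18} obtained $\alpha_1(G)\geq\frac59n$. For larger $k$, the bound $\alpha_3(G)\geq\frac34n$ is proved in~\cite{GKOQZ22}, and the bound $\alpha_4(G)\geq\frac89n$ is due to Lukot'ka, Maz\'ak, and Zhu~\cite{LMZ15}.

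\section{Proof of Theorem~\ref{main}}\label{main-section}

Let $\tau(G)=|V(G)|-\alpha_2(G)$. In this notation, Theorem~\ref{main} asserts that
\begin{equation}\label{goal}
  5\tau(G)\leq m-n+\lambda.
\end{equation}

\subsection{Preliminaries}

We use two standard consequences of Euler's formula. A triangle-free planar graph with $n\geq1$ vertices and $m$ edges satisfies
\begin{equation}\label{edges}
  2n-m\geq\min\{n+1,4\};
\end{equation}
in particular, $n\geq8$ if the minimum degree is at least three. In a connected triangle-free plane graph with $n\geq3$, the boundary walk of each face $f$ has length $|f|\geq4$, and
\begin{equation}\label{euler}
  \sum_{v}(\deg(v)-4)+\sum_f(|f|-4)=-8.
\end{equation}

As in~\cite{LMZ15}, we distinguish two ways to remove a vertex: any vertex may be \textit{deleted}, and a vertex whose current degree is at most two may be \textit{collected}. A set $X\subseteq V(G)$ is \textit{$t$-removable} if we can pass from $G$ to $G-X$ by these operations using at most $t$ deletions. Putting back a vertex of degree at most two preserves 2-degeneracy, so in this case
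\begin{equation}\label{remove}
  \tau(G)\leq\tau(G-X)+t.
\end{equation}
A vertex of degree three can be collected as soon as one of its neighbors is gone, which gives the following.

\begin{obs}\label{spread}
  If $G[X]$ is connected, $t\geq1$, and all but at most $t$ vertices of $X$ have degree three in $G$, then $X$ is $t$-removable.
\end{obs}

We write $e(X)$ for the number of edges of $G[X]$, and we say that an edge \textit{leaves} $X$ if it has exactly one end in $X$.

\begin{lemma}\label{cube}
  If a set $Q$ induces a cube and at most four edges leave $Q$, then $Q$ is 1-removable.
\end{lemma}
\begin{proof}
  By Observation~\ref{spread}, we may assume that some edge leaves $Q$. Among the vertices of $Q$ of largest degree, choose one, $v$, that has a neighbor $w\in Q$ of degree three. If the largest degree is four, this is possible because the cube is connected and both degrees occur in $Q$. Otherwise any choice of $v$ works, as at most two of the leaving edges avoid $v$.

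  Delete $v$, collect $w$, and keep collecting vertices of $Q$ while possible. Suppose a nonempty set $Y\subseteq Q$ remains. By the choice of $v$, each vertex of $Y$ has at most two neighbors outside $Q$, so $2\leq|Y|\leq6$. The smaller of $Y$ and $Q\setminus Y$ has $2$, $3$ or $4$ vertices and spans at most $1$, $2$ or $4$ edges, respectively, so at least four edges join these two sets. At most three edges join $Y$ to vertices outside $Q$. Hence the current degrees in $Y$ sum to at most $3|Y|-4+3$, and another vertex can be collected, a contradiction.
\end{proof}

For the rest of this section, let $G$ be a triangle-free plane graph that violates~\eqref{goal} and has as few vertices as possible. Both sides of~\eqref{goal} are additive over components, so $G$ is connected.

\begin{lemma}\label{basic}
  The graph $G$ has minimum degree at least three, and at least five edges leave each set that induces a cube.
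\end{lemma}
\begin{proof}
  Otherwise, let $X$ consist of one vertex of degree at most two and put $t=0$, or let $X$ induce a cube with at most four edges leaving and put $t=1$. In both cases $X$ is $t$-removable and $e(X)-|X|=5t-1$. Say that $j$ edges leave $X$ and that $G-X$ has $\lambda'$ difficult components. By~\eqref{remove} and minimality,
  \begin{equation*}
    m-n+\lambda<5\tau(G)\leq 5t+(m-e(X)-j)-(n-|X|)+\lambda'=m-n+1-j+\lambda',
  \end{equation*}
  so $\lambda'\geq j+\lambda$. But $G-X$ has at most $j$ components. Thus $\lambda=0$, and every component of $G-X$ is difficult and is joined to $X$ by exactly one edge. This makes $G$ difficult, contrary to $\lambda=0$.
\end{proof}

Define the \textit{excess} of $X\subseteq V(G)$ by $\ex(X)=\sum_{v\in X}(\deg_G(v)-3)$. By Lemma~\ref{basic}, each term is nonnegative, and a set that induces a cube has excess at least five. The next lemma is the main step of the proof.

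\begin{lemma}\label{key}
  Every nonempty $t$-removable set $X\subseteq V(G)$ satisfies
  \begin{equation*}
    \ex(X)+\min\{|X|+1,4\}<5t.
  \end{equation*}
\end{lemma}
\begin{proof}
  Let $Y$ consist of $X$ and the vertices of all difficult components of $G-X$, and let $q$ be the number of cube blocks in these components. These cubes are disjoint from each other and from $X$, so $\ex(Y)\geq\ex(X)+5q$.

  For a connected graph, the quantity $|E|-|V|+1$ is additive over blocks. It is $5$ for the cube and $0$ for a vertex or an edge. Therefore~\eqref{goal}, applied to $G-X$, reads
  \begin{equation*}
    5\tau(G-X)\leq 5q+|E(G-Y)|-|V(G-Y)|.
  \end{equation*}
  Exactly $3|Y|+\ex(Y)-e(Y)$ edges of $G$ have an end in $Y$. Using~\eqref{edges} for $G[Y]$, we get
  \begin{align*}
    5\tau(G-X)&\leq m-n-\bigl(\ex(Y)-5q\bigr)-\bigl(2|Y|-e(Y)\bigr)\\
              &\leq m-n-\ex(X)-\min\{|X|+1,4\}.
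  \end{align*}
  The lemma follows, since $m-n<5\tau(G)\leq5\tau(G-X)+5t$.
\end{proof}

\subsection{Reducing vertices of degree three}

\begin{lemma}\label{apart}
  Distinct vertices of degree three in $G$ are at distance at least three, and every neighbor of a vertex of degree three has degree four.
\end{lemma}
\begin{proof}
  No path on three vertices contains exactly two vertices of degree three: its vertex set would be 1-removable by Observation~\ref{spread} and would have positive excess, contrary to Lemma~\ref{key}. Likewise, no vertex of degree three has a neighbor of degree at least five, since the two would form a 1-removable set of excess at least two.

  It remains to exclude two adjacent vertices of degree three. By the first paragraph, all neighbors of such a pair have degree three, so by connectivity $G$ is 3-regular. Then $\tau(G)\leq1$ by Observation~\ref{spread}, so $n/2=m-n<5$ and $n=8$. By~\eqref{euler}, all faces have length four, so $G$ is bipartite. Thus $G$ is $K_{4,4}$ minus a perfect matching, which is the cube. This contradicts Lemma~\ref{basic}.
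\end{proof}

\begin{lemma}\label{long-face}
  Every vertex of degree three in $G$ is incident with a face of length at least five.
\end{lemma}
\begin{proof}
  Suppose that $v$ has neighbors $u_1,u_2,u_3$ and that the faces around $v$ are bounded by 4-cycles $vu_iy_iu_{i+1}$, with indices modulo three. No $y_i$ is a neighbor of $v$, as $G$ is triangle-free. Also $y_{i-1}\neq y_i$, for otherwise the edge $u_iy_i$ would both precede and follow $u_iv$ in the cyclic order at $u_i$, giving $\deg(u_i)=2$. So the seven vertices are distinct. By Lemma~\ref{apart}, each $u_i$ has degree four and each $y_i$ has degree at least four. We may assume that $y_3$ has the smallest degree among the $y_i$.

  Delete $y_1$ and $y_2$, and collect $u_2,v,u_1,u_3$ in this order. If $\deg(y_3)\geq5$, these six vertices have excess at least seven. If $\deg(y_3)=4$, collect $y_3$ too; the seven vertices have excess at least six. Either way, Lemma~\ref{key} fails with $t=2$.
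\end{proof}

\subsection{Discharging}

\begin{proof}[Proof of Theorem~\ref{main}]
  Give each vertex $v$ the charge $\deg(v)-4$ and each face $f$ the charge $|f|-4$. Let each face of length at least five pass one unit to each incident vertex of degree three. By Lemma~\ref{long-face}, no vertex ends with negative charge. Any three consecutive vertices of a boundary walk form a path, so by Lemma~\ref{apart}, a face of length $\ell\geq5$ gives away at most $\lfloor\ell/3\rfloor\leq\ell-4$ units. Hence the total charge is nonnegative, contradicting~\eqref{euler}.
\end{proof}

\section{Proof of Theorem~\ref{faces}}\label{faces-section}

\subsection{Preliminaries}

Let $G$ be a connected triangle-free plane graph with at least three vertices, and let $F$ be a set of its faces. In this section, the \textit{charge} of a vertex $v$ is $\ch(v)=\deg(v)-4+a(v)$, where $a(v)$ counts the occurrences of $v$ on the boundary walks of the faces in $F$. By~\eqref{euler},
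\begin{equation}\label{total}
  \sum_v\ch(v)=4|F|-8-\sum_{f\notin F}(|f|-4)\leq4|F|-8.
\end{equation}
Suppose further that $G$ has minimum degree at least three and that $F$ is a cover. Then all charges are nonnegative. Thus $|F|\geq2$, and all charges are zero if $|F|=2$. We call the faces in $F$ \textit{holes}. Let $V(f)$ be the set of vertices incident with a face $f$; a set \textit{meets} $f$ if it intersects $V(f)$. For a hole $f$, put
\begin{equation*}
  c_G(f)=\sum_{v\in V(f)}\ch(v),\qquad
  b_G(f)=\begin{cases}
    0&\text{if }c_G(f)=0,\\
    \min\{2|f|-4,\,28\}&\text{otherwise.}
  \end{cases}
\end{equation*}
We prove the following stronger statement.

\begin{prop}\label{strong}
  If $G$ is a connected triangle-free plane graph of minimum degree at least three and $F$ is a cover of $G$, then
  \begin{equation*}
    8\tau(G)\leq|V(G)|+128(|F|-2)-\sum_{f\in F}b_G(f).
  \end{equation*}
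\end{prop}

Let $(G,F)$ be a counterexample with $|V(G)|$ minimum.

\begin{lemma}\label{reduce}
  Let $S$ be a $t$-removable set that induces a connected subgraph and meets a hole $f$. Suppose that $t\leq3$, and that $t=1$ if $|F|=2$. Then there is a set $X\supseteq S$ with the following properties.
  \begin{itemize}
  \item[(a)] The set $X\setminus S$ is 0-removable in $G-S$, and $X$ meets no hole other than $f$.
  \item[(b)] The graph $H=G-X$ is nonempty and connected, and has minimum degree at least three. If $f'$ is its face containing $f$, then $(F\setminus\{f\})\cup\{f'\}$ is a cover of $H$.
  \item[(c)] With respect to this cover, $|X|+b_H(f')-b_G(f)<8t$.
  \end{itemize}
\end{lemma}
\begin{proof}
  Remove $S$, and then repeat the following for as long as possible, where $X$ denotes the set removed so far. Collect a vertex if one can be collected. Otherwise, delete a neighbor of $X$ that lies on a hole not yet met by $X$. At the end, $G[X]$ is connected. If $J$ is the set of holes met by $X$ and $j=|J|$, then $X$ is $(t+j-1)$-removable.

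  The components $H_1,\dots,H_r$ of $G-X$ have minimum degree at least three. Since $G-V(H_i)$ is connected, it lies in one face $f_i$ of $H_i$, and $f_i$ contains all holes in $J$. Every other hole has a connected boundary avoiding $X$, so it is a face of exactly one $H_i$. Let $F_i$ consist of $f_i$ and the holes in $F\setminus J$ that are faces of $H_i$. The vertices of $H_i$ that have a neighbor in $X$ or lie on a hole in $J$ are incident with $f_i$. Hence $F_i$ is a cover of $H_i$, and
  \begin{equation*}
    \sum_{i=1}^r(|F_i|-2)=|F|-j-r.
  \end{equation*}
  A vertex on a hole $g\in F_i\setminus\{f_i\}$ has no neighbor in $X$, as the process has stopped. So it keeps its degree, and its charge does not decrease. Thus $b_{H_i}(g)\geq b_G(g)$.

  Proposition~\ref{strong} holds for each $(H_i,F_i)$ and fails for $(G,F)$, while $\tau(G)\leq t+j-1+\sum_i\tau(H_i)$ by~\eqref{remove}. Consequently,
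  \begin{equation}\label{compare}
    |X|+128(j+r-2)+\sum_{i=1}^rb_{H_i}(f_i)<8(t+j-1)+\sum_{g\in J}b_G(g).
  \end{equation}
  The right side is at most $36j+16\leq36(j+r-2)+88$, which forces $j+r\leq2$.

  Suppose $r=0$. Then $j=|F|=2$, so $t=1$ and all charges are zero. Every vertex on a hole therefore has degree three, and no deletion took place after the removal of $S$. Hence $8\tau(G)\leq8\leq|V(G)|$. As $b_G$ vanishes, $(G,F)$ is not a counterexample.

  Therefore $j=r=1$. This gives (a) and (b), and~\eqref{compare} becomes (c).
\end{proof}

\subsection{Removing the boundary of a hole}

Lemma~\ref{reduce}(a), with $S$ a single vertex, shows that no two holes share a vertex. By~\eqref{total}, some hole $f$ has $c_G(f)\leq3$. We may assume that $f$ is the outer face, and we write $c=c_G(f)$ and $\ell=|f|$. At most $c$ vertices on $f$ have degree more than three, so $V(f)$ is $\max\{1,c\}$-removable by Observation~\ref{spread}. As $c=0$ when $|F|=2$, Lemma~\ref{reduce} applies to $S=V(f)$. Let $X$, $H$ and $f'$ be as it provides.

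\begin{lemma}\label{cycle}
  The face $f$ is bounded by an induced cycle $C$, and $X=V(C)$.
\end{lemma}
\begin{proof}
  Consider a connected subgraph $K$ of $G[X]$ with at least three vertices, and compute charges in $K$ with respect to its outer face alone. By~\eqref{total}, they sum to at most $-4$. On the other hand, a vertex with the same degree in $K$ as in $G$ has nonnegative charge, since every vertex of $X$ of degree three in $G$ lies on $f$.

  If a vertex $v$ occurs twice on the boundary walk of $f$, then it is a cut-vertex. Let $K$ be induced by $v$ and a component of $G-v$ disjoint from $H$. Only $v$ can have negative charge in $K$, and its charge is at least $-3$, a contradiction. So $f$ is bounded by a cycle $C$.

  If $X\neq V(C)$, then the first vertex collected from $X\setminus V(C)$ lies on no hole. It has degree at least four, and hence at least two neighbors on $C$. So if the lemma fails, then $G[X]$ contains a path $P$ on two or three vertices that divides the disk bounded by $C$ into two closed disks. Since $H$ is connected, one of these disks is disjoint from $H$; let $K$ be the subgraph drawn in it. Only the vertices of $P$ can have negative charge in $K$. They lie on the outer cycle of $K$, so each has charge at least $-1$, again a contradiction.
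\end{proof}

\begin{proof}[Proof of Proposition~\ref{strong}]
  Each vertex $v$ of $C$ has charge $\deg(v)-3$, so exactly $\ell+c$ edges leave $V(C)$. Thus $H$ has $\ell$ fewer vertices and $2\ell+c$ fewer edges than $G$. By~\eqref{euler}, the sum of $|g|-4$ over all faces $g$ equals $4|V|-2|E|-8$, so it is larger by $2c$ in $H$ than in $G$. Every face of $H$ other than $f'$ is a face of $G$ other than $f$, and therefore
  \begin{equation}\label{growth}
    |f'|\geq\ell+2c.
  \end{equation}

  Suppose first that $c_H(f')=0$. Then each vertex on $f'$ has degree three in $H$, occurs only once on $f'$, and lies on no other hole. It has degree at least four in $G$, and so it has a neighbor on $C$. Hence $|f'|\leq\ell+c$, and~\eqref{growth} gives $c=0$. Now delete one vertex of $V(f')$, collect $V(C)$, and collect the rest of $V(f')$. This shows that $V(C)\cup V(f')$ is 1-removable. It induces a connected subgraph with at least eight vertices, and $b_G(f)=0$, so Lemma~\ref{reduce}(c) fails for this set.

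  Thus $b_H(f')=\min\{2|f'|-4,28\}$. We claim that $V(C)$ is $t$-removable for $t=\max\{1,c-1\}$. Observation~\ref{spread} gives this unless $c\geq2$ and $C$ has exactly $c$ vertices of degree four. In that case, let $u$ be one of them, apply the observation to the path $C-u$, and then collect $u$. No vertex of $H$ can be collected, so Lemma~\ref{reduce}(c) yields
  \begin{equation*}
    \ell+b_H(f')-b_G(f)<8t.
  \end{equation*}
  If $b_H(f')=28$, then the left side is at least $16\geq8t$, because $b_G(f)\leq\min\{2\ell-4,28\}\leq\ell+12$. Otherwise $b_H(f')\geq2\ell+4c-4$ by~\eqref{growth}. Since $b_G(f)\leq2\ell-4$, and $b_G(f)=0$ when $c=0$, the left side is then at least $4+4\max\{1,c\}$. This is at least $8t$ for each $c\in\{0,1,2,3\}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{faces}]
  Let $G$ now be as in the theorem, take a cover of size $f_3(G)$, and collect vertices while possible. This does not change $\tau$. When a vertex is collected, the faces around it merge into one face, which contains a face of the cover and is incident with all its former neighbors. So we keep a cover of size at most $f_3(G)$, and we end with a nonempty graph of minimum degree at least three. While this graph is disconnected, join two of its components by an edge drawn in a common face. This creates no cycle, splits no face, and does not decrease $\tau$. Proposition~\ref{strong}, applied to the resulting graph, gives $8\tau(G)\leq|V(G)|+128(f_3(G)-2)$, as required.
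\end{proof}

\end{document}
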